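# Facility Location with Non-Uniform Lower and Upper Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider metric facility location where each facility $i$, if opened, must serve at least $L_i$ and at most $U_i$ clients. Constant-factor approximation algorithms are known when only one of the two bounds is present. With both bounds, the known constant-factor algorithms need one bound to be the same for all facilities, and they exceed the capacities. We give a deterministic polynomial-time algorithm for arbitrary non-uniform bounds. If $U_i\ge(1+\varepsilon)L_i$ for all $i$, it violates no bound and has approximation ratio $O(\varepsilon^{-7})$. On unrestricted instances it achieves the same ratio while respecting either family of bounds exactly and relaxing the other by a factor of $1+\varepsilon$, up to rounding.

## 1. Introduction

Many services can only operate within a certain range of sizes. Suppose, for instance, that a district has to decide which of its schools to run and which pupils to send to each of them. A school cannot admit more pupils than its building holds, and it cannot be staffed if too few attend. Both limits depend on the school: a village school may work with 20 to 60 pupils, and a town school with 400 to 700. The district would like to minimize running costs plus travel distances. We refer to this problem as *lower- and upper-bounded facility location* (LUFL).

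Each kind of bound is well understood on its own. For non-uniform capacities, Pál, Tardos and Wexler [13] gave a constant-factor approximation, and Bansal, Garg and Gupta [2] reduced the ratio to essentially 5. For uniform lower bounds, constant ratios are due to Svitkina [14] and to Ahmadian and Swamy [1], and Li [10] obtained one for non-uniform lower bounds.

Less is known when the bounds are combined. Friggstad, Rezapour and Salavatipour [4] gave a constant-factor algorithm for uniform capacities that violates both bounds by constant factors. Grover, Gupta and Dabas [5] respect the lower bounds and exceed the capacities by a factor of $5/2$, provided that both bounds are uniform. The work closest to ours is that of Gupta, Grover and Dabas [7], who need only one bound to be uniform. They exceed the capacities by a factor of 2, or by $1+\varepsilon$ if $U_i\ge 2L_i$ for all $i$. When neither bound is uniform, tree embeddings [3] and dynamic programming give a logarithmic ratio. To the best of our knowledge no constant ratio was known, even with constant violations.

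In this paper, we remove the uniformity assumption. We also remove all violations, as long as each capacity exceeds the corresponding lower bound by a factor of $1+\varepsilon$. The ratio is then $O(\varepsilon^{-7})$. In particular, for $U_i\ge 2L_i$ we obtain a true constant-factor approximation, on a class of instances that contains both one-sided problems. For arbitrary instances it suffices to relax one of the two bounds by a factor of $1+\varepsilon$.

We first transfer the slack from the facilities to the clients. A facility that misses its lower bound can then be either filled or closed, if there are enough clients nearby. The facilities for which this is too costly form small, well-separated groups. We attach to each group an interval of total loads that can always be repaired, and choose among these intervals by solving two instances of capacitated facility location.

Several ingredients come from earlier work. Adding the cost of the $L_i$ nearest clients to the opening cost goes back to [6, 9]. Handling lower bounds by a capacitated instance in which supply and demand exchange roles is due to Svitkina [14], and encoding nested options by their increments is due to Li [10]. Our neighborhoods are similar to the radii of Mettu and Plaxton [12], and our repair step resembles the pivot operation of Mahdian and Pál [11].

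We have not tried to optimize the constants or the exponent. Our result also leaves one case open: we do not obtain a constant ratio without violations when $U_i/L_i$ can be arbitrarily close to 1.

## 2. Formal Model

**Definition 2.1.** An instance of LUFL consists of a set $F$ of *facilities*, a disjoint set $C$ of $n\ge1$ *clients*, and a metric $d$ on $F\cup C$, in which distinct points may be at distance 0. Each $i\in F$ has an opening cost $f_i\ge0$ and integer bounds $0\le L_i\le U_i$.

An *assignment* is a map $\sigma:C\to F$. It is *feasible* if $L_i\le|\sigma^{-1}(i)|\le U_i$ for all $i\in\sigma(C)$. Its cost is
$$\sum_{i\in\sigma(C)}f_i+\sum_{j\in C}d(j,\sigma(j)).$$
The minimum cost of a feasible assignment is denoted by $\mathrm{OPT}$.

We assume that costs and distances are integers. Feasibility can be tested by a subset-sum dynamic program, so we also assume that a feasible assignment exists. All constants hidden in $O(\cdot)$ are absolute.

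### 2.1. Special Cases

If $L_i=0$ for all $i$, we obtain *capacitated facility location* (CFL). We use the following result as a black box.

**Theorem 2.2** ([13, 2]). *For some absolute constant $\gamma$, CFL has a deterministic polynomial-time $\gamma$-approximation algorithm.*

**Definition 2.3.** For $0<\varepsilon\le1$, an instance has *slack* $\varepsilon$ if $U_i\ge(1+\varepsilon)L_i$ for all $i\in F$.

Instances with only one kind of bound have slack 1. Even with slack, however, the two kinds cannot simply be treated separately.

**Example 2.4.** Place six clients and three facilities at one location. Two facilities have cost 0 and bounds $[4,5]$, and the third has cost 1 and bounds $[0,6]$. Then $\mathrm{OPT}=1$. If we drop either all lower bounds or all capacities, the optimum becomes 0.

### 2.2. LUFL and Elastic Demands

Fix an instance with slack $\varepsilon$. Delete all facilities with $L_i>n$, and replace $U_i$ by $\min\{U_i,2n\}$. Let $q\ge8$ be the smallest integer such that $(q-1)U_i\ge qL_i$ for all $i$. Then $q=O(1/\varepsilon)$. Also $q\le\max\{8,n+1\}$, because $U_i\ge L_i+1$ whenever $L_i\ge1$. Set
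$$a_i=qL_i,\qquad b_i=(q-1)U_i,\qquad c_i=qf_i .$$
An integer load $t_i$ is *admissible* if $t_i=0$ or $a_i\le t_i\le b_i$. Facility $i$ is *open* if $t_i>0$. From now on, its *opening cost* is $c_i$.

For an integer vector $z$ on points of the metric whose entries sum to zero, let $\|z\|$ be the minimum cost of shipping the positive entries to the negative ones. This quantity satisfies the triangle inequality and is attained by an integral flow. We write $\mathbf 1_x$ for the unit vector at $x$.

**Definition 2.5.** An *elastic solution* consists of admissible loads $(t_i)_{i\in F}$ and *demands* $w_j\in\{q-1,q\}$, $j\in C$, with $\sum_it_i=\sum_jw_j$. Its cost is $\sum_{i:\,t_i>0}c_i+\|t-w\|$. The minimum cost is denoted by $\mathrm{OPT}'$.

**Proposition 2.6.** *We have $\mathrm{OPT}'\le q\cdot\mathrm{OPT}$. An elastic solution of cost $Y$ can be turned in polynomial time into a feasible assignment of cost at most $Y/(q-1)$.*

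*Proof.* If $i$ serves $k\ge1$ clients in a feasible assignment, set $t_i=\max\{a_i,(q-1)k\}$. This load is admissible and lies between $(q-1)k$ and $qk$. Hence it can be split among these clients in portions of size $q-1$ or $q$.

Conversely, let $x$ be an optimal flow for $t-w$. The fractional assignment $x_{ij}/w_j$ gives each open facility a load in $[t_i/q,\,t_i/(q-1)]\subseteq[L_i,U_i]$. By integrality of minimum-cost flows, it can be made integral at no extra cost. ∎

Let $S_i(k)$ be the sum of the distances from $i$ to its $k$ nearest clients, with $S_i(k)=\infty$ for $k>n$. Define
$$s_i=c_i+S_i(L_i),\qquad e_i=S_i(qL_i).$$
In an elastic solution with an integral flow, an open facility $i$ ships to at least $L_i$ clients. Its opening and shipping costs therefore add up to at least $s_i$. The number $e_i$ is the cost of repairing an inadmissible load.

**Lemma 2.7.** *Suppose that $0<t_i<a_i$, that $e_i<\infty$, and that all demands are in $\{q-1,q\}$. We can change $t_i$ to $0$ or $a_i$, and change the demands within $\{q-1,q\}$ by the same total, so that the shipping cost grows by at most $e_i$.*

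*Proof.* Consider the $a_i$ clients nearest to $i$. If at least $a_i-t_i$ of them have demand $q-1$, raise that many demands and set $t_i=a_i$. Otherwise more than $t_i$ of them have demand $q$. In that case lower $t_i$ demands and close $i$. ∎

## 3. Groups and Load Intervals

We now describe the facilities for which Lemma 2.7 is too costly. Everything defined in this section is computed from the instance alone.

### 3.1. Groups

Let $\lambda=25q^2$, and let $E_0>0$ be a small number, to be fixed at the end. The *levels* are the numbers $E_0,\lambda E_0,\lambda^2E_0,\dots$, up to the first one that is at least $\sum_ic_i+qn\max d$. Thus the top level is at least $\mathrm{OPT}'$. A level should be thought of as a local budget.

**Definition 3.1.** At level $E$, facility $i$ is *available* if $s_i\le E$, *flexible* if $e_i\le1200q^2E$, and *rigid* if it is available but not flexible. Two rigid facilities $i,i'$ are *adjacent* if
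$$\min\{L_i,L_{i'}\}\,d(i,i')\le32E.$$
The connected components of this graph are the *groups* of level $E$.

Availability and flexibility both persist at higher levels. Hence a facility that is ever rigid is rigid on a range of consecutive levels, starting at the first level where it is available. A facility with $L_i=0$ is always flexible.

For $L_i\ge1$, fix a set $K_i$ of $\lceil L_i/2\rceil$ clients nearest to $i$, called the *kernel* of $i$. The definitions of $s_i$ and $e_i$ give two facts.

- **(K1)** If $s_i\le E$, then $K_i$ lies within distance $2E/L_i$ of $i$.
- **(K2)** If $i$ is rigid at level $E$, then fewer than $qL_i$ clients lie within distance $1200qE/L_i$ of $i$.

By (K1), members of different groups of the same level have disjoint kernels.

For a group $G$ of level $E=E(G)$, choose as its *center* a member $p$ with the smallest lower bound, and set
$$L=L_p,\qquad u=E/L,\qquad r=200qu .$$
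By (K2), fewer than $qL$ clients lie within distance $6r$ of $p$. Primed symbols $E',p',L',r',\dots$ refer to a group $G'$.

**Lemma 3.2.** *Every $i\in G$ satisfies $d(i,p)\le r$ and $L\le L_i<2qL$.*

*Proof.* Adjacent members are at distance at most $32u$. Suppose that some member is farther than $r$ from $p$. Then for each $k=0,\dots,2q-1$ there is a member whose distance from $p$ lies in $[96ku,(96k+32)u]$. The kernels of these members have radius at most $2u$, so they are disjoint and lie within distance $r$ of $p$. Together they contain at least $qL$ clients, a contradiction.

Consequently $K_i$ lies within distance $6r$ of $p$ for every $i\in G$, which gives $L_i/2<qL$. ∎

Let $G'$ be a group below the top level. By Lemma 3.2, any two of its members satisfy $\min\{L_i,L_{i'}\}\,d(i,i')\le800q^2E'=32\lambda E'$. So the members that are still rigid at level $\lambda E'$, if there are any, belong to a single group. We call it the *parent* of $G'$.

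**Lemma 3.3.** *A group $G$ has fewer than $2q$ children, and their values $L'$ sum to less than $2qL$. Each child satisfies $d(p,p')\le2r$ and $d(p,p')+3r'\le3r$.*

*Proof.* Choose in each child a member $i$ of $G$. The kernels of these members are disjoint and lie within distance $6r$ of $p$, so $\sum L_i<2qL$. Since $L_i\ge L$ and $L_i\ge L'$, the first two claims follow. Moreover $L\le L_i<2qL'$, so $r'\le2qr/\lambda\le r/2$. Finally, $d(p,p')\le r+r'$. ∎

If a group $G'$ below the top level has no parent, we give it an artificial one, called a *cap*. The cap has level $\lambda E'$, has no members, and inherits $p$, $L$ and $r$ from $G'$. Groups and caps are the *nodes* of a forest with the following properties.

- **(F1)** The levels of the nodes in the subtree of $G$ sum to at most $2E$.
- **(F2)** All members of nodes in this subtree lie within distance $3r$ of $p$.
- **(F3)** The groups that contain a given facility form an upward path. Hence disjoint subtrees share no facility. Also, a member of a descendant of $G$ that is not a member of $G$ is flexible at level $E$.

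The next lemma allows us to move load around inside a node.

**Lemma 3.4.** *Let $G$ be a node. Suppose that $T$ units, located within distance $3r$ of $p$, are shipped to clients at cost $X$, and that no client receives more than $q$ of them. Then $rT\le200q^3E+X$.*

*Proof.* At most $q^2L$ units go to clients within distance $6r$ of $p$, and $q^2Lr\le200q^3E$. Every other unit travels farther than $r$. ∎

### 3.2. Load Intervals

Fix a group $G$ of level $E$. A *configuration* of $G$ is a vector of admissible loads on its members whose opening cost is at most $E$. Let $\mathcal T(G)$ be the set of total loads of configurations. It contains 0. Its consecutive elements differ by less than $2q^2L$, since in a nonzero configuration we can always lower a load by one or close a facility with load $a_i$.

We next measure how large a jump in the total load the surroundings of $G$ can absorb. Put $\hat d(x)=\max\{0,d(x,p)-3r\}$.

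**Definition 3.5.** A *buffer* for $G$ is a pair $(Z,y)$, where $Z\subseteq C$ and $y$ is a vector of admissible loads on the facilities that are flexible at level $E$. Its *size* is $|Z|+\sum_iy_i$, and its *cost* is
$$\sum_{j\in Z}\hat d(j)+\sum_{i:\,y_i>0}\bigl(c_i+y_i\hat d(i)\bigr).$$
Let $W(G)$ be the largest size of a buffer of cost at most $10qE$.

We split $\mathcal T(G)$ into *blocks* by cutting wherever consecutive elements differ by more than $W(G)$. Only one block will matter, and we identify it by a weighted count of nearby clients.

Let $\delta(x)=\min_{i\in G}d(x,i)$, and note that $\hat d\le\delta$. Sort the clients by $\delta$. Let $B$ be the longest prefix with $\sum_{j\in B}\delta(j)\le8E$, and let $m=|B|$. If $B\ne C$, let $4R>0$ be the value of $\delta$ at the next client. Otherwise let $R=\infty$. Every client with $\delta(j)<4R$ belongs to $B$. Define
$$N(G)=\{x\in F\cup C:\delta(x)<R\},\qquad \varphi(x)=\max\{0,1-\delta(x)/R\},\qquad \Phi=\sum_{j\in C}\varphi(j).$$

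**Lemma 3.6.** *(a) We have $\Phi+2E/R<m+1\le2qL$.*

*(b) If $L_i\ge1$, $s_i\le\hat E$ and $\delta(i)<2R$, then $L_i\delta(i)\le\max\{4\hat E,32E\}$. In particular, a facility that is rigid at level $E$ and has $\delta(i)<2R$ belongs to $G$.*

*Proof.* (a) The first inequality is clear if $R=\infty$. Otherwise $\varphi$ vanishes on $C\setminus B$, and $1-\varphi(j)\ge\delta(j)/(4R)$ on $B$. By maximality of $B$ we have $\sum_{j\in B}\delta(j)>8E-4R$. Hence $\Phi<m+1-2E/R$.

For the second inequality, at most $8L$ clients of $B$ have $\delta(j)\ge u$, and fewer than $qL$ clients have $\delta(j)<u$.

(b) Suppose that $L_i\delta(i)>4\hat E$. By (K1), each $j\in K_i$ satisfies $\delta(i)/2<\delta(j)<3R$. Thus $K_i\subseteq B$, and $L_i\delta(i)/4\le8E$. For the last claim take $\hat E=E$, and observe that $i$ is adjacent to the nearest member of $G$. ∎

Let $\theta=\lfloor q\Phi+E/R\rfloor$. The *central block* is the block that contains the largest element of $\mathcal T(G)$ not exceeding $\theta$. Denote its minimum by $\mathrm{lo}(G)$ and its maximum by $\mathrm{hi}(G)$. Lemma 3.6(a) gives
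$$\mathrm{lo}(G)\le\theta<2q^2L. \tag{1}$$
Fix one configuration for each of these two totals, and call them the *extreme configurations* of $G$. For a cap, set $\mathrm{lo}=\mathrm{hi}=0$.

A facility is *reserved* if it is open in an extreme configuration of some group. For a node $G$, let $D(G)$ consist of the facilities that are open in an extreme configuration of a descendant of $G$ but are not members of $G$. They are flexible at level $E$ by (F3), and their total opening cost is $O(E)$ by (F1). We write $b(D)=\sum_{i\in D}b_i$.

**Definition 3.7.** The *load interval* of a node $G$ is
$$I(G)=\bigl[\mathrm{lo}(G),\ \mathrm{hi}(G)+b(D(G))\bigr].$$
The node is *regular* if $I(G)$ contains the Minkowski sum of the load intervals of its children. The empty sum is $\{0\}$.

Every cap is regular, since its set $D$ contains all open facilities of its child's extreme configurations, as well as the child's set $D$.

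There are polynomially many levels, and all loads are polynomially bounded. Thus $\mathcal T(G)$ and $W(G)$, together with witnessing configurations and buffers, can be found in polynomial time by knapsack dynamic programs.

## 4. Computing Good Assignments

In this section we prove our main result.

**Theorem 4.1.** *There is a deterministic algorithm that, given an instance of LUFL with slack $\varepsilon$, finds a feasible assignment of cost $O(\varepsilon^{-7})\cdot\mathrm{OPT}$. Its running time is polynomial in the input size, independently of $\varepsilon$.*

Widening the bounds creates slack and does not increase the optimum, so the theorem has the following consequence.

**Corollary 4.2.** *For every instance of LUFL and every $\varepsilon\in(0,1]$, we can find in polynomial time an assignment of cost $O(\varepsilon^{-7})\cdot\mathrm{OPT}$ in which each open facility serves between $L_i$ and $\lceil(1+\varepsilon)U_i\rceil$ clients. The same holds with the bounds $\lfloor L_i/(1+\varepsilon)\rfloor$ and $U_i$.*

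### 4.1. Optimal Solutions: Structural Results

For the analysis, fix an optimal elastic solution $(t^*,w^*)$ and an integral optimal flow $x^*$ for it. For a group $G$, let $\mu(G)$ be the opening cost of $t^*$ in $N(G)$ plus the cost of the flow on pairs with an endpoint in $N(G)$. We call $G$ *cheap* if $\mu(G)\le E(G)$, and *expensive* otherwise. All groups of the top level are cheap.

**Lemma 4.3.** *If $G$ is cheap, then the restriction of $t^*$ to $G$ is a configuration whose total lies in the central block.*

*Proof.* The restriction is a configuration because $G\subseteq N(G)$. Let $T$ be its total, and let $y$ be the restriction of $t^*$ to the facilities in $N(G)\setminus G$.

If $y_i>0$, then $s_i\le\mu(G)\le E$. By Lemma 3.6(b), $i$ is not rigid, so it is flexible. Thus $(B,y)$ is a buffer. For such an $i$ we have $\delta(i)\le d(i,j)+\delta(j)$ if $j\in B$, and $\delta(i)<R\le d(i,j)$ if $j\notin B$. Since $\hat d\le\delta$, the buffer costs at most $8E+\mu(G)+8qE\le10qE$. Therefore
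$$W(G)\ge m+\sum_iy_i .$$

The function $\varphi$ is $(1/R)$-Lipschitz and vanishes outside $N(G)$. Summing over the flow $x^*$ gives
$$\Bigl|\sum_i\varphi(i)t_i^*-\sum_j\varphi(j)w_j^*\Bigr|\le E/R .$$
As $\varphi=1$ on $G$, we obtain $T\le q\Phi+E/R$. By Lemma 3.6(a), we also obtain
$$T+\sum_iy_i\ \ge\ (q-1)\Phi-E/R\ >\ q\Phi+E/R-(m+1).$$
Hence $\theta-W(G)\le T\le\theta$, and $T$ lies in the central block. ∎

**Lemma 4.4.** *Suppose that a group $G$ and all its children are cheap, and that every member of $G$ that is open in $t^*$ belongs to a child. Then $G$ is regular.*

*Proof.* Choose a configuration for each child, keep the loads of the members of $G$, and give load 0 to the members that belong to no child. The result is a configuration of $G$, because $2qE/\lambda\le E$. We call it the *induced* configuration.

Suppose that we replace the configuration of one child $G'$ by another whose total differs by at most $W(G')$. Restrict both configurations to $G'\setminus G$, and let $y$ be the restriction with the larger total. The induced total changes by at most $W(G')+\sum_iy_i$.

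The facilities of $G'\setminus G$ are rigid at level $E'$, are flexible at level $E$, and have $\hat d=0$. We can therefore add $y$ to a largest buffer of $G'$ and obtain a buffer of $G$. Lemma 3.3 gives $\hat d\le\hat d'$, so this buffer costs at most $10qE'+E'\le10qE$. Thus the induced total changes by at most $W(G)$, and it stays in the same block.

Start with the restrictions of $t^*$ to the children. By Lemma 4.3, their totals and the induced total lie in the respective central blocks. By replacements of the above kind, we can bring all children to their lower extreme configurations, or all to their upper ones. The two resulting induced totals $T^-$ and $T^+$ lie in the central block of $G$. Hence
$$\mathrm{lo}(G)\le T^-\le\sum_{G'}\mathrm{lo}(G').$$
The sets $D(G')$ and the sets of open facilities of the upper extreme configurations outside $G$ are disjoint subsets of $D(G)$. Hence
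$$\sum_{G'}\bigl(\mathrm{hi}(G')+b(D(G'))\bigr)\le T^++b(D(G))\le\mathrm{hi}(G)+b(D(G)).\qquad∎$$

Next, we show that the optimal solution can pay for all expensive groups, even though their neighborhoods may overlap.

**Lemma 4.5.** *Let $G$ be a group of level $E$. The levels of the groups $G'$ with $E'\le E$ and $N(G')\cap N(G)\ne\emptyset$ sum to at most $50qE$.*

*Proof.* For such a group $G'$, some members $i\in G$ and $i'\in G'$ satisfy $d(i,i')<R+R'$. If $E'=E$, then Lemma 3.6(b), applied to the group with the larger radius, shows that $G'=G$.

Assume that $E'<E$. If $R'\le R$, then $\delta(i')<2R$. Otherwise $\delta'(i)<2R'$, and Lemma 3.6(b) for $G'$ gives $\delta'(i)\le4E/L_i\le4u$. In either case we can choose $i'\in G'$ with
$$\delta(i')<2R\quad\text{or}\quad\delta(i')\le4u .$$
Put $v=E'/L_{i'}$, and charge $2v$ to every client of $K_{i'}$. These charges add up to at least $E'$, so it suffices to bound the total charge.

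*Size of a charge.* We claim that $v\le(\delta(i')+2u)/4$. If $2qL_{i'}>L$, then $v\le2qu/\lambda\le u/2$. Otherwise, the kernel of the member of $G$ nearest to $i'$ contains at least $qL_{i'}$ clients within distance $\delta(i')+2u$ of $i'$, and the claim follows from (K2).

Let $j\in K_{i'}$, so that $d(j,i')\le2v$. If $\delta(i')\le4u$, then $v\le\frac32u$ and $\delta(j)\le7u$. If $4u<\delta(i')<2R$, then $v\le\frac38\delta(i')$, so $\frac14\delta(i')\le\delta(j)<4R$. Thus every charged client has $\delta(j)\le7u$ or lies in $B$, and
$$v\le\tfrac32\max\{u,\delta(j)\}.$$

*Repeated charges.* A client is charged at most once per level. Suppose that it is charged through $i'$ with value $v$ and, at a higher level, through $i''$ with value $v''$. If $L_{i''}\le2qL_{i'}$, then $v''\ge\lambda v/(2q)\ge2v$. Otherwise $K_{i''}$ contains at least $qL_{i'}$ clients within distance $2v+4v''$ of $i'$, and (K2) again yields $v''\ge2v$.

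It follows that client $j$ is charged at most $6\max\{u,\delta(j)\}$ in total. There are fewer than $qL$ clients with $\delta(j)\le7u$, and they are charged at most $42qE$. The other charged clients lie in $B$ and are charged at most $48E$. Together with $G$ itself, this gives at most $(42q+49)E\le50qE$. ∎

We *mark* three kinds of nodes:

- every expensive group;
- the parent of every expensive group;
- for each facility that is open in $t^*$, the lowest group that contains it, if there is one.

By Lemma 4.4, every irregular node is marked. Let $M$ be the sum of the levels of the marked nodes, and put $\Omega=\mathrm{OPT}'+|F|E_0$.

**Corollary 4.6.** *We have $M=O(q^3\Omega)$.*

*Proof.* Scan the expensive groups by non-increasing level, and keep a group if its neighborhood is disjoint from those of the groups already kept. The values $\mu(G)$ of the kept groups sum to at most $2\,\mathrm{OPT}'$, and hence so do their levels. By Lemma 4.5, the levels of all expensive groups sum to at most $100q\,\mathrm{OPT}'$. Their parents contribute at most $\lambda$ times as much.

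The lowest group that contains $i$ has level at most $E_0+\lambda s_i$. The values $s_i$ of the facilities open in $t^*$ sum to at most $\mathrm{OPT}'$. ∎

### 4.2. Interval Transportation: Algorithm and Reduction

We reduce LUFL to an auxiliary problem in which the allowed loads have no gaps.

**Definition 4.7.** An instance of *interval transportation* is a finite set of *sites* in a metric space. Each site $v$ has an integer interval $[\alpha_v,\beta_v]$. Some sites can be *upgraded*, at a given price, to an interval $[\alpha'_v,\beta'_v]\supseteq[\alpha_v,\beta_v]$. A solution chooses a set of upgrades and an integer $z_v$ in the resulting interval of each site, so that $\sum_vz_v=0$. Its cost is the total price plus $\|z\|$.

**Proposition 4.8.** *Interval transportation with polynomially bounded endpoints has a polynomial-time $2\gamma$-approximation algorithm.*

*Proof.* First ignore the lower endpoints. We build a CFL instance by placing at each site $v$:

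- $n_v=\max\{0,-\beta_v\}$ clients;
- a facility of cost 0 and capacity $\max\{0,\beta_v\}$;
- if $v$ can be upgraded, a facility of capacity $\beta'_v-\beta_v$ whose cost is the price of the upgrade.

Given a solution $z$, put $g_v=\max\{0,z_v+n_v\}$. This is at most the capacity available at $v$ under the same upgrades. The supplies $g_v$ can be shipped to the demands $g_v-z_v\ge n_v$ at cost $\|z\|$. Discarding the excess demand gives a CFL solution that costs no more. Conversely, in any CFL solution, the used capacity at $v$ minus $n_v$ defines a zero-sum vector that respects the upper endpoints.

Theorem 2.2 thus gives a set of upgrades and a zero-sum vector $z^1$ that respects the upper endpoints, at a cost of at most $\gamma$ times the optimum. Reversing all signs gives upgrades and a vector $z^2$ that respects the lower endpoints.

Buy both sets of upgrades, and let $[\bar\alpha_v,\bar\beta_v]$ be the resulting intervals. Give each pair of sites an undirected capacity $\kappa$ equal to the total amount shipped between them in optimal flows for $z^1$ and $z^2$. By Hoffman's circulation theorem [8], there is an integral flow within these capacities whose net outflow at each $v$ lies in $[\bar\alpha_v,\bar\beta_v]$ if and only if every set $S$ of sites satisfies
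$$\bar\alpha(S)\le\kappa(S,\bar S)\quad\text{and}\quad-\bar\beta(S)\le\kappa(S,\bar S).$$
These conditions hold because $\bar\alpha(S)\le z^2(S)$ and $-\bar\beta(S)\le-z^1(S)$. Such a flow can be found in polynomial time, and it costs at most $\|z^1\|+\|z^2\|$. ∎

Call a node *fixed* if it is irregular and has no irregular proper ancestor. A node *survives* unless it is a proper descendant of a fixed node. Every surviving node is therefore fixed or regular. We define an instance $\mathcal J$ with the following sites, where a node is located at its center.

1. Each client has the interval $[-q,-(q-1)]$.
2. Each unreserved facility with $e_i<\infty$ has the interval $\{0\}$. It can be upgraded to $[0,b_i]$ at price $c_i+e_i$.
3. Each fixed node $G$ has the interval $I(G)$.
4. Each other surviving node $G$ has the interval $\{0\}$. It can be upgraded at price $q^4E(G)$ to the interval $\Delta(G)$ defined by $I(G)=\Delta(G)+\sum_{G'}I(G')$, where $G'$ ranges over its children. By regularity, $0\in\Delta(G)$.

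For a surviving node $G$, the largest intervals of the surviving nodes in its subtree add up to exactly $I(G)$. Let $\xi^G$ be the vector of their lower endpoints. Some of its entries may be negative, but they are cheap to cancel.

**Lemma 4.9.** *We have $\|\xi^G-\mathrm{lo}(G)\mathbf 1_p\|=O(q^4E)$.*

*Proof.* The vector is zero if $G$ is fixed. Otherwise it equals
$$\sum_{G'}\bigl(\xi^{G'}-\mathrm{lo}(G')\mathbf 1_{p'}\bigr)+\sum_{G'}\mathrm{lo}(G')\,(\mathbf 1_{p'}-\mathbf 1_p),$$
where $G'$ ranges over the children. The second sum vanishes for a cap. For a group, (1) and Lemma 3.3 bound its norm by $2q^2\cdot2qL\cdot2r=1600q^4E$. The claim follows by summing over the subtree and using (F1). ∎

**Proposition 4.10.** *The instance $\mathcal J$ has a solution of cost $O(q^7\Omega)$.*

*Proof.* Give each client the value $-w_j^*$. Let $\mathcal A^*$ be the set of marked nodes that have no marked proper ancestor. Since irregular nodes are marked, the nodes of $\mathcal A^*$ survive, and their subtrees contain all fixed nodes. Upgrade all other surviving nodes in these subtrees, at a total price of at most $2q^4M$. Nodes outside these subtrees get the value 0.

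*Loads carried by nodes.* Each $G\in\mathcal A^*$ is a cap or a cheap group. By Lemma 4.3, the total load $T_G$ of $t^*$ on $G\cup D(G)$ lies in $I(G)$. We can therefore give the surviving nodes in the subtree of $G$ the values $\xi^G+\zeta$, where $\zeta\ge0$ has total $T_G-\mathrm{lo}(G)$.

By Lemma 4.9 and (F2), replacing the loads on $G\cup D(G)$ by these values increases the shipping cost by at most $O(q^4E)+6rT_G$. The sets $G\cup D(G)$ are disjoint. By Lemma 3.4, the total increase is $O(q^4M+\mathrm{OPT}')$.

*Remaining loads.* Let $i$ be open in $t^*$ and outside all these sets. If $i$ is ever rigid, then its lowest group lies in the subtree of some $G\in\mathcal A^*$. Since $i\notin G$, all groups that contain $i$ are proper descendants of $G$. Since $i\notin D(G)$, it is unreserved. A facility that is never rigid is unreserved as well.

We upgrade each such $i$ and give it the value $t_i^*$. All other facilities get the value 0. It remains to bound the sum of the numbers $e_i$, which will also show that they are finite.

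If $i$ is never rigid, it is flexible as soon as it is available, so $e_i\le1200q^2(E_0+\lambda s_i)$. These facilities contribute $O(q^4\Omega)$.

Otherwise, let $G'$ be the highest group that contains $i$. Then $e_i\le1200q^2\lambda E'$. Suppose that $k$ of our facilities have $G'$ as their highest group, and that their shipping cost in $x^*$ is $X$. Their load is at least $kqL'$, so Lemma 3.4 gives $200q^2kE'\le200q^3E'+X$. They therefore contribute at most $1200q^3\lambda E'+6\lambda X$.

Here $\lambda E'$ is the level of the parent of $G'$, which lies in the subtree of a node of $\mathcal A^*$ and has fewer than $2q$ children. Summing over $G'$ gives $O(q^4M+q^2\,\mathrm{OPT}')$. Corollary 4.6 completes the proof. ∎

### 4.3. Rounding

**Proposition 4.11.** *A solution of $\mathcal J$ of cost $Y$ can be turned in polynomial time into an elastic solution of cost $O(Y+q^4M)$.*

*Proof.* Call a node *active* if it is fixed or upgraded. Let $\mathcal A$ be the set of active nodes with no active proper ancestor. Nodes outside their subtrees have value 0, and
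$$\sum_{G\in\mathcal A}q^4E(G)\le Y+q^4M. \tag{2}$$
The negated values of the clients are our initial demands. Throughout the proof, demands stay in $\{q-1,q\}$ and total load equals total demand.

*Step 1: pooling.* For each $G\in\mathcal A$, the values on its subtree have the form $\xi^G+\zeta$ with $\zeta\ge0$. Replace $\xi^G$ by $\mathrm{lo}(G)\mathbf 1_p$, at cost $O(q^4E)$ by Lemma 4.9. After this, only clients have negative values, and the shipping cost is $O(Y+q^4M)$.

Let $Q(G)$ be the set of upgraded facilities that are members of $G$. Move their load, and the load of the subtree, to $p$. The resulting *pool* has size
$$T_G\in\bigl[\mathrm{lo}(G),\ \mathrm{hi}(G)+b(D(G))+b(Q(G))\bigr].$$
Different pools consist of different units of load. Lemma 3.4, applied before the move, gives
$$\sum_{G\in\mathcal A}r(G)\,T_G=O(Y+q^4M). \tag{3}$$
The move costs at most $3rT_G$ for each $G$.

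*Step 2: large pools.* Suppose that $T_G\ge\mathrm{hi}(G)$, as is always the case for a cap. Install the upper extreme configuration of $G$, which is empty for a cap. Put the remaining load on $D(G)\cup Q(G)$, filling one facility after another up to $b_i$. There is no conflict, since the extreme configuration opens only reserved members of $G$. This costs at most $3rT_G$ in shipping and $O(E)$ in opening costs, apart from prices already paid.

At most one facility of each set $D(G)$ now has an inadmissible load, and it has $e_i=O(q^2E)$. Every other facility with an inadmissible load is upgraded, so its price covers $c_i+e_i$. Repair all of them by Lemma 2.7. Now every facility has an admissible load, and only the pools with $\mathrm{lo}(G)\le T_G<\mathrm{hi}(G)$ remain to be placed.

*Step 3: remaining pools.* We process these groups by non-decreasing level, keeping all loads admissible between iterations.

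Suppose that $T_G\notin\mathcal T(G)$. Then $T_G$ lies between consecutive elements $T_0<T_1$ of the central block, and
$$T_1-T_0\le\min\{W(G),\,2q^2L\}.$$
Take a buffer $(Z,y)$ of size $W(G)$ and cost at most $10qE$. For a facility with $y_i>0$ and current load $t_i$, put
$$t_i^+=\max\{t_i,y_i\},\qquad t_i^-=\begin{cases}0&\text{if }t_i\le2y_i,\\ t_i-y_i&\text{otherwise.}\end{cases}$$
Both loads are admissible, $t_i^-\le t_i\le t_i^+$, and $y_i\le t_i^+-t_i^-\le2y_i$.

We can enlarge the pool by raising demands in $Z$ and by lowering loads towards $t_i^-$. We can shrink it by lowering demands in $Z$ and by raising loads towards $t_i^+$. The largest possible increase and the largest possible decrease add up to
$$|Z|+\sum_i(t_i^+-t_i^-)\ \ge\ W(G)\ \ge\ T_1-T_0 .$$
So we can bring the pool to $T_0$ or to $T_1$.

A unit exchanged between $p$ and a point $x$ costs at most $\hat d(x)+3r$. Including opening costs, the total is at most $20qE+6q^2Lr=O(q^3E)$. If we change the facilities one at a time, at most one of them ends with an inadmissible load. It is flexible at level $E$, so Lemma 2.7 repairs it at cost $O(q^2E)$.

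The size of the pool now lies in $\mathcal T(G)$, and we install a configuration with this total. This is possible because all members of $G$ still have load 0. Indeed, they had load 0 after Step 1, and by (F3) they belong to no set $G'\cup D(G')$ with $G'\in\mathcal A\setminus\{G\}$. Earlier buffers used only facilities that are flexible at a level at most $E$, whereas the members of $G$ are rigid at level $E$. The installation costs at most $E+r(T_G+2q^2L)$.

At the end we have an elastic solution. By (2) and (3), its cost is $O(Y+q^4M)$. ∎

*Proof of Theorem 4.1.* We build the forest and the instance $\mathcal J$, solve $\mathcal J$ by Proposition 4.8, and round the solution by Proposition 4.11. By Proposition 4.10 and Corollary 4.6, we obtain an elastic solution of cost at most
$$Aq^7\,(\mathrm{OPT}'+|F|E_0),$$
where $A$ is an absolute integer constant that does not depend on $E_0$. Choose $E_0=1/(2Aq^7|F|)$. Since all costs are integers, the cost is at most $Aq^7\,\mathrm{OPT}'$.

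Proposition 2.6 now yields a feasible assignment of cost $O(q^7)\cdot\mathrm{OPT}=O(\varepsilon^{-7})\cdot\mathrm{OPT}$. As $q\le\max\{8,n+1\}$, every step takes time polynomial in the input size. ∎

## 5. Conclusions and Future Work

We have shown that non-uniform lower bounds and non-uniform capacities can be handled together at a constant loss in cost. No bound is violated when each capacity exceeds the corresponding lower bound by a fixed factor. Otherwise, an arbitrarily small relative violation of one bound, rounded to an integer, is enough.

The main remaining question is whether the ratio can be made independent of $\varepsilon$, and in particular whether a constant is possible without violations when $L_i=U_i$. Our repair steps depend on slack and do not apply to that case. It would also be interesting to allow several admissible intervals per facility, or to limit the number of open facilities.

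## References

[1] S. Ahmadian and C. Swamy. Improved approximation guarantees for lower-bounded facility location. In *WAOA*, 2012.

[2] M. Bansal, N. Garg, and N. Gupta. A 5-approximation for capacitated facility location. In *ESA*, 2012.

[3] J. Fakcharoenphol, S. Rao, and K. Talwar. A tight bound on approximating arbitrary metrics by tree metrics. *Journal of Computer and System Sciences*, 69, 2004.

[4] Z. Friggstad, M. Rezapour, and M. R. Salavatipour. Approximating connected facility location with lower and upper bounds via LP rounding. In *SWAT*, 2016.

[5] S. Grover, N. Gupta, and R. Dabas. First approximation for uniform lower and upper bounded facility location problem avoiding violation in lower bounds. arXiv:2106.11372, 2021.

[6] S. Guha, A. Meyerson, and K. Munagala. Hierarchical placement and network design problems. In *FOCS*, 2000.

[7] N. Gupta, S. Grover, and R. Dabas. Constant factor approximations for lower and upper bounded clusterings. arXiv:2203.14058, 2022.

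[8] A. J. Hoffman. Some recent applications of the theory of linear inequalities to extremal combinatorial analysis. In *Proceedings of Symposia in Applied Mathematics*, volume 10, 1960.

[9] D. R. Karger and M. Minkoff. Building Steiner trees with incomplete global knowledge. In *FOCS*, 2000.

[10] S. Li. On facility location with general lower bounds. In *SODA*, 2019. arXiv:1805.02244.

[11] M. Mahdian and M. Pál. Universal facility location. In *ESA*, 2003.

[12] R. R. Mettu and C. G. Plaxton. The online median problem. *SIAM Journal on Computing*, 32, 2003.

[13] M. Pál, É. Tardos, and T. Wexler. Facility location with nonuniform hard capacities. In *FOCS*, 2001.

[14] Z. Svitkina. Lower-bounded facility location. *ACM Transactions on Algorithms*, 6(4), 2010.
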